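\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\setlist[enumerate]{label=$(\arabic*)$}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\dG}{d}

\begin{document}

\title{Independence complexes and subgroup lattices of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D30, 20D15, 20D60, 05E45}
\keywords{Independence complex, subgroup lattice, supersolvable groups.}

\begin{abstract}
Lucchini and Stanojkovski conjectured that two finite groups have isomorphic independence complexes precisely when there is an index-preserving isomorphism between their subgroup lattices, and they proved this when one of the groups is abelian. We prove it when one of the groups is supersolvable, and so in particular for all $p$-groups. Our main theorem also covers every group with a noncyclic normal Sylow subgroup on which a complement induces an abelian group of automorphisms. As an application, we show that the independence complex of a finite group detects whether independence and strong independence coincide.
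\end{abstract}

\maketitle

\section{Introduction}

\noindent
The power graph of a finite group records which elements are powers of which, and a theorem of Cameron \cite{Cam10} shows that it determines the poset of cyclic subgroups. In \cite{Cam25}, Cameron proposed to study simplicial complexes on groups in the same spirit. A subset $X$ of a group $G$ is \emph{independent} if $x\notin\gen{X\setminus\{x\}}$ for all $x\in X$, and \emph{strongly independent} if every subgroup containing $X$ needs at least $|X|$ generators. These two families of subsets are the \emph{independence complex} $\Sigma(G)$ and the \emph{strong independence complex} $\tilde\Sigma(G)$.

The edges of $\Sigma(G)$ are the non-edges of the power graph, and one may hope that the higher simplices account for the noncyclic subgroups. Lucchini and Stanojkovski \cite{LS} made this precise. Call an isomorphism $\alpha:\mathcal L(G_1)\to\mathcal L(G_2)$ of subgroup lattices \emph{index-preserving} if $|\alpha(K)|=|K|$ for all $K\leq G_1$. By \cite[Prop.~2.23]{LS}, such an $\alpha$ induces an isomorphism $\Sigma(G_1)\to\Sigma(G_2)$ carrying $\tilde\Sigma(G_1)$ onto $\tilde\Sigma(G_2)$. They conjectured the converse.

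\begin{conjecture}[{\cite[\S 1]{LS}}]\label{conj}
Two finite groups $G_1$ and $G_2$ satisfy $\Sigma(G_1)\cong\Sigma(G_2)$ if and only if there is an index-preserving isomorphism $\mathcal L(G_1)\to\mathcal L(G_2)$.
\end{conjecture}

\noindent
The main theorem of \cite{LS} (see also the survey \cite{Cam26}) proves this for $G_1$ abelian, by showing that $G_2$ is nilpotent with modular nonhamiltonian Sylow subgroups. We know of no later progress, even for $p$-groups. Our first result is the following.

\begin{theorem}\label{t:super}
Let $G_1$ be a finite supersolvable group and let $G_2$ be any finite group. Then $\Sigma(G_1)\cong\Sigma(G_2)$ if and only if there is an index-preserving isomorphism $\mathcal L(G_1)\to\mathcal L(G_2)$.
\end{theorem}

\noindent
This is a special case of our main theorem. Recall that a finite group \emph{has a Sylow tower} if it is trivial, or it has a nontrivial normal Sylow subgroup modulo which it has a Sylow tower.

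\begin{theorem}\label{t:main}
Let $G_1$ be a finite group with a nontrivial normal Sylow subgroup $P$ such that $G_1/PC_{G_1}(P)$ is abelian. Assume that $P$ is not cyclic or that $G_1/P$ has a Sylow tower. Then Conjecture~\ref{conj} holds for $G_1$ and every finite group $G_2$.
\end{theorem}

\noindent
When $P$ is not cyclic there is no restriction on $G_1/P$. For instance, the theorem applies to $H\times C_p\times C_p$ for every finite group $H$ and every prime $p$ not dividing $|H|$. For the groups in Theorem~\ref{t:main}, Questions 2.29 and 2.30 of \cite{LS} have negative answers: $\Sigma(G_1)$ determines both $\mathcal L(G_1)$ and $\tilde\Sigma(G_1)$. The analogous theorem for $\tilde\Sigma$ is false already for $p$-groups, by \cite[Ex.~2.7]{LS}. We also obtain a complete answer to \cite[Qs.~2.9]{LS}.

\begin{corollary}\label{c:strong}
Let $G_1$ and $G_2$ be finite groups with $\Sigma(G_1)\cong\Sigma(G_2)$. If $\Sigma(G_1)=\tilde\Sigma(G_1)$, then $\Sigma(G_2)=\tilde\Sigma(G_2)$.
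\end{corollary}

\noindent
Conjecture~\ref{conj} remains open for general finite groups; see Question~\ref{q:open}.

The main difficulty is that an isomorphism of complexes need not map subgroups to subgroups. For example, if $G$ is nonabelian of order $p^3$ and exponent $p$, then $\Sigma(G)$ is a complete multipartite graph, and its automorphisms permute the subgroups of order $p$ arbitrarily. The isomorphism must therefore be corrected. In Section~\ref{s:compatible} we make it respect cyclic subgroups. In Section~\ref{s:p} we move the inner automorphisms of two $p$-groups into a single Sylow subgroup of the automorphism group of the complex, and we show that their subgroups then coincide. Comparing two group actions inside a common Sylow subgroup is a familiar device from the Cayley isomorphism problem; cf.\ \cite{Bab77}. Sections~\ref{s:normal} and~\ref{s:complement} deal with the subgroups that do not lie in $P$. The proof of Theorem~\ref{t:main} uses no classification of groups and no computer calculation.

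\smallskip\noindent
\textbf{Notation.} All groups are finite. We write $\dG(G)$ for the least size of a generating set of $G$, and put $\Phi^0(G)=G$ and $\Phi^{i+1}(G)=\Phi(\Phi^i(G))$, where $\Phi$ is the Frattini subgroup. Two subgroups are \emph{comparable} if one contains the other. The vertices of $\Sigma(G)$ are the nonidentity elements, and we extend isomorphisms of complexes by $1\mapsto1$. Results from \cite{LS} are numbered as in the arXiv version.

\section{Compatible group structures}\label{s:compatible}

\noindent
In the power graph of $G$, distinct elements $x,y$ are adjacent when $\gen x$ and $\gen y$ are comparable. An \emph{$N$-class} is a maximal set of elements with the same closed neighbourhood, and a \emph{$C$-class} is the set of generators of a cyclic subgroup. We need the following consequence of \cite[Thm.~2]{Cam10} (see also \cite{BP}) and \cite[Thm.~2.2]{FMW}. The first of these provides a bijection $\psi_0$ respecting cyclic subgroups, and the second factorizes the graph automorphism $\psi_0^{-1}\varphi$.

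\begin{theorem}\label{t:power}
Let $\varphi:G_1\to G_2$ be an isomorphism of power graphs. Then $\varphi=\psi\circ\tau$, where $\tau$ is a permutation of $G_1$ stabilizing every $N$-class and $\psi$ is a bijection with $\psi(\gen x)=\gen{\psi(x)}$ for all $x\in G_1$.
\end{theorem}

\begin{definition}
Let $G$ and $G^*$ be group structures on the same set. We write $*$ for the product of $G^*$ and $\gen X^*$ for the subgroup of $G^*$ generated by $X$. The two structures are \emph{compatible} if $\Sigma(G)=\Sigma(G^*)$ and $\gen x=\gen x^*$ for all $x$. A subset is \emph{common} if it is a subgroup of both.
\end{definition}

\noindent
Conjugates, commutators and unadorned products always refer to $G$. Compatible structures have the same identity and the same element orders, and they induce compatible structures on every common subgroup. If $K\leq G$ and $L\leq G^*$ contains all elements of $K$ of prime power order, then $K\subseteq L$.

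\begin{proposition}\label{p:compatible}
If $\Sigma(G)\cong\Sigma(G_2)$, then there is a group structure $G^*\cong G_2$ compatible with $G$.
\end{proposition}

\begin{proof}
An isomorphism of complexes $\varphi:G\to G_2$ is an isomorphism of power graphs. Write $\varphi=\psi\circ\tau$ as in Theorem~\ref{t:power}, and note that $\tau(1)=1$. Call two vertices $x$ equivalent if they have the same link $\{T: x\notin T,\ T\cup\{x\}\in\Sigma(G)\}$. Interchanging two equivalent vertices is an automorphism of $\Sigma(G)$. Each equivalence class $B$ is a union of $C$-classes and lies in an $N$-class $N$.

Both $\varphi(B)$ and $\psi(B)$ are unions of $C$-classes in $N_2\setminus\{1\}$, where $N_2=\psi(N)$ is an $N$-class of $G_2$. The subgroups $\gen x$ with $x\in N_2$ form a chain. If $x,y\in N_2$ and $1<\gen y<\gen x$, then $\gen y$ is comparable with all subgroups of $\gen x$, so $|x|$ is a prime power. Hence either $N_2\setminus\{1\}$ is a single $C$-class, or its $C$-classes have sizes $(p-1)p^{i-1}$ for one prime $p$ and distinct $i\geq1$. In both cases a union of these classes is determined by its size. Thus $\varphi(B)=\psi(B)$, that is, $\tau(B)=B$.

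It follows that $\tau$ is an automorphism of $\Sigma(G)$, so $\psi$ is an isomorphism of complexes. Pull back the product of $G_2$ along $\psi$.
\end{proof}

\begin{lemma}\label{l:minimal}
Let $G$ and $G^*$ be compatible. Let $K\leq G$ be a subgroup that is not common, but whose proper subgroups are. Then $\dG(K)=2$, and there are $a,b$ with $K=\gen{a,b}$ and $K\subsetneq\gen{a,b}^*$.
\end{lemma}

\begin{proof}
Cyclic subgroups are common. If $\dG(K)>2$, then any $x,y\in K$ lie in a common subgroup of $K$, so $x*y\in K$ and $K$ is common. Hence $\dG(K)=2$.

Choose a generating pair $a,b$ of $K$ with $L=\gen{a,b}^*$ maximal, and suppose that $c\in K\setminus L$. The set $\{a,b,c\}$ is dependent, so we may assume that $b\in\gen{a,c}^*$. Then $\gen{a,c}^*>L$, and maximality shows that $\gen{a,c}$ is proper in $K$. It is therefore common and contains $b$, a contradiction.
\end{proof}

\section{Complexes of $p$-groups}\label{s:p}

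\noindent
By the Burnside basis theorem, a subset $X$ of a $p$-group is independent if and only if $\dG(\gen X)=|X|$. We combine this with the fact that a $p$-group acting on a finite set $\Delta$ has $|\Delta|$ fixed points modulo $p$.

\begin{theorem}\label{t:p}
Let $P$ and $P^*$ be compatible $p$-groups. If their inner automorphisms together generate a $p$-group $S$ of permutations, then $P$ and $P^*$ have the same subgroups.
\end{theorem}

\begin{proof}
Otherwise let $K$ be a subgroup of $P$ or $P^*$ of least order that is not common, say $K\leq P$. Then $S$ permutes the subgroups of order less than $|K|$. Put $F=\Phi(K)$, so that $K/F\cong C_p\times C_p$ by Lemma~\ref{l:minimal}.

Let $a,b$ be any generating pair of $K$. If $1\neq c\in F$, then $\{a,b,c\}$ is dependent, while $\gen{a,c}$ and $\gen{b,c}$ are proper in $K$ and hence common. So $b\notin\gen{a,c}^*$ and $a\notin\gen{b,c}^*$, which forces $c\in\gen{a,b}^*$. Thus
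\begin{equation}\label{e:F}
F\subseteq\gen{a,b}^*.
\end{equation}
Put $D=\{c\in P:\dG(\gen{K,c})\leq2\}$. Since the two structures have the same independent sets, we also have
\begin{equation}\label{e:D}
D=\{c\in P:\dG(\gen{a,b,c}^*)\leq 2\}.
\end{equation}
Let $\Delta$ be the set of subgroups $M$ with $F<M\subseteq D$ and $|M:F|=p$. These are common, and the stabilizer $T$ of $F$ and $D$ in $S$ acts on $\Delta$.

Conjugation by an element of $K$ belongs to $T$. If $K$ normalizes $M\in\Delta$ and $M\not\leq K$, then $KM/F$ is elementary abelian of order $p^3$, against $M\subseteq D$. So the fixed points of $K$ on $\Delta$ are exactly its $p+1$ maximal subgroups. In particular $|\Delta|\equiv1\pmod p$. Hence $T$ fixes some $M_0\in\Delta$, and $M_0$ is a maximal subgroup of $K$.

Let $M_1$ be another maximal subgroup of $K$. Choose $a\in M_0\setminus F$ and $b\in M_1\setminus F$, and put $X=\gen{a,b}^*$. By \eqref{e:F}, $X$ contains $M_0$ and $M_1$. In $P^*$ it normalizes $F$, which has index $p$ in both, and it normalizes $D$ by \eqref{e:D}. So conjugation in $P^*$ by an element of $X$ belongs to $T$, and $M_0$ is normal in $X$. Therefore $X=M_0*M_1$ has order $|K|$, and $X/F\cong C_p\times C_p$. As before, \eqref{e:D} shows that every fixed point of $X$ on $\Delta$ lies in $X$.

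The stabilizer $T_1$ of $M_1$ in $T$ contains the conjugations by $K$ in $P$ and by $X$ in $P^*$. It fixes $M_0$ and $M_1$, so it has at least $p+1$ fixed points on $\Delta$. Each of them is a maximal subgroup of $K$ contained in $X$. These $p+1$ subgroups cover $K$, so $K=X$ is common, a contradiction.
\end{proof}

\begin{corollary}\label{c:align}
Let $G$ and $G^*$ be compatible and let $P$ be a normal Sylow $p$-subgroup of $G$. Then $P$ is a normal Sylow subgroup of $G^*$. After replacing $G^*$ by an isomorphic structure compatible with $G$, the two structures have the same subgroups inside $P$.
\end{corollary}

\begin{proof}
The set $P$ consists of all the $p$-elements of $G^*$ and has the size of a Sylow $p$-subgroup, which proves the first claim. Let $A$ be the group of all permutations $\alpha$ of $G$ that preserve $\Sigma(G)$ and satisfy $\alpha(\gen x)=\gen{\alpha(x)}$ for all $x$. Conjugation by $P$ in $G$ and in $G^*$ gives $p$-subgroups $I$ and $I^*$ of $A$. By Sylow's theorem there is $\alpha\in A$ such that $\gen{I,\alpha I^*\alpha^{-1}}$ is a $p$-group. Transport the product $*$ along $\alpha$ and apply Theorem~\ref{t:p}.
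\end{proof}

\noindent
Together with Proposition~\ref{p:compatible}, this already proves Conjecture~\ref{conj} for $p$-groups.

\section{Groups with a normal Sylow subgroup}\label{s:normal}

\noindent
In this section $G$ and $G^*$ are compatible, and $P$ is a normal Sylow $p$-subgroup inside which they have the same subgroups. In particular, generation and Frattini subgroups inside $P$ do not depend on the structure. By a \emph{complement} we mean a complement to $P$. By the Schur--Zassenhaus theorem, the complements are conjugate under $P$, and every subgroup $K$ has the form $UY$ with $U=K\cap P$ and $Y$ inside a complement. We also use freely that a $p'$-automorphism of a $p$-group $U$ is trivial if it is trivial on $U/\Phi(U)$, or on all factors of an invariant series; cf.\ \cite[Ch.~6 and 8]{KS}.

\subsection{Invariant subgroups}
Let $z\neq1$ be a $p'$-element. Write $\I_z$ for the lattice of $z$-invariant subgroups of $P$, and $\gen u_z$ for its least member containing $u\in P$.

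\begin{definition}
A member $U$ of $\I_z$ is
\begin{itemize}
\item \emph{monogenic} if $U=\gen u_z$ for some $u$;
\item \emph{local} if $U/\Phi(U)$ is a simple $\gen z$-module;
\item a \emph{cover} of $F\in\I_z$ if it is minimal among the members properly containing $F$;
\item a \emph{waist} of $B\in\I_z$ if $U\leq B$ and $U$ is comparable with $\gen b_z$ for all $b\in B$.
\end{itemize}
Two monogenic subgroups are \emph{twins} if they are comparable with the same monogenic subgroups.
\end{definition}

\begin{lemma}\label{l:basic}
The following hold in $\I_z$.
\begin{enumerate}
\item A member that is not local is generated by its maximal invariant subgroups. Hence every member is generated by local ones.
\item If $X$ is local, then $X=\gen x_z$ for all $x\in X\setminus\Phi(X)$. If moreover $B\in\I_z$ normalizes $\Phi(X)$ and $X\leq B\Phi(X)$, then $X\leq B$.
\item A waist of $B$ is comparable with all invariant subgroups of $B$, and equals $\Phi^i(B)$ for some $i$.
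\item If $X<W$ are twins, then $X$ is a waist of $W$. In particular $X\leq\Phi(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Maschke's theorem, $\Phi(B)$ is the intersection of the maximal proper invariant subgroups of $B$. This gives (1), and (2) follows using Dedekind's law. Let $U$ be a waist of $B$. An invariant subgroup of $B$ with an element $b\notin U$ contains $\gen b_z>U$. So if $U\neq B$, then $U\leq\Phi(B)$, and (3) follows by induction. Finally, each monogenic subgroup of $W$ is comparable with $W$, hence with its twin $X$.
\end{proof}

\begin{proposition}\label{p:invariant}
The groups $G$ and $G^*$ have the same complements. For every $p'$-element $z\neq1$, both $C_P(z)$ and $\I_z$ are the same in $G$ and in $G^*$.
\end{proposition}

\begin{proof}
Let $H$ be a complement in $G$, and take $X\subseteq H$ minimal with $\gen X^*=\gen H^*$. Then $X$ is independent. For $1\neq v\in P$, reduction modulo $P$ shows that $X\cup\{v\}$ is independent in $G$, so $v\notin\gen H^*$. Thus $\gen H^*$ is a $p'$-group, and it equals $H$. The converse holds by symmetry.

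Elements of coprime orders commute if and only if some cyclic subgroup contains both. This settles $C_P(z)$.

For distinct $u,v\in P$, the set $\{z,u,v\}$ is dependent if and only if $\gen u_z$ and $\gen v_z$ are comparable. So the relation ``$\gen u_z$ and $\gen v_z$ are twins'' on $P$ is the same in both structures. Let $T$ be one of its classes. In either structure, the subgroups $\gen t_z$ with $t\in T$ form a chain $W_1>W_2>\cdots$. Since $T$ is $z$-invariant, $W_1=\gen T$. If $W_1\neq1$, then by Lemma~\ref{l:basic}(4) the elements $t\in T$ with $\gen t_z=W_1$ are exactly those outside $\Phi(W_1)$. Repeating this with $T\cap\Phi(W_1)$, we recover every $\gen t_z$ from $T$ and the subgroup lattice of $P$. Hence the monogenic subgroups are the same in both structures, and so are their joins.
\end{proof}

\subsection{Good subgroups}
From now on, $z$ and $y$ denote nontrivial $p'$-elements of prime power order. For $U\in\I_z$, Proposition~\ref{p:invariant} shows that $U*\gen z$ is a subgroup of $G^*$ of the same order as $U\gen z$. We say that $U$ is \emph{good} for $z$ if
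\begin{equation}\label{e:good}
z^{xg}\in U^g*\gen{z^g}\quad\text{for all }g\in P
\end{equation}
holds for every $x\in U$.

\begin{lemma}\label{l:good}
Let $U\in\I_z$.
\begin{enumerate}
\item If $U$ is generated by elements $x$ satisfying \eqref{e:good}, then $U$ is good.
\item $U$ is good if and only if $(U\gen z)^g$ is common for all $g\in P$.
\item Joins and intersections of good subgroups are good.
\item Let $Y$ be a common $p'$-subgroup normalizing $V\leq P$. If $V$ is good for all nontrivial elements of $Y$ of prime power order, then $VY=V*Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x_1,x_2\in U$ satisfy \eqref{e:good}, then $z^{x_1x_2g}\in U^g*\gen{z^{x_2g}}\leq U^g*\gen{z^g}$. This proves (1). In (4), an element of $VY$ of prime power order lies in $V$ or is a $V$-conjugate of an element of $Y$. So $VY\subseteq V*Y$, and the two sets have the same size. The same argument gives (2). Part (3) follows from (1) for joins and from (2) for intersections.
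\end{proof}

\noindent
All our arguments for \eqref{e:good} apply equally to $(z^g,U^g,x^g)$, so we write them only for $g=1$. We will usually verify \eqref{e:good} for $x\in X\setminus\Phi(X)$ with $X$ local; such elements generate $X$. There is nothing to prove unless $z'=z^x$ differs from $z$, in which case we call $z'$ a \emph{test element} for $(z,X)$. Then $z$ acts nontrivially on the simple module $X/\Phi(X)$, hence without fixed points. It follows that
\begin{equation}\label{e:test}
z^{-1}z'\in X\setminus\Phi(X)\quad\text{and}\quad\gen{z,z'}=X\gen z .
\end{equation}
In particular, $\{z,z'\}$ is independent and lies in no complement.

\subsection{Abelian actions}
For the rest of this section we assume:
\begin{equation}\label{e:A}
\text{in $G$, each complement induces an abelian group of automorphisms of $P$.}
\end{equation}

\begin{lemma}\label{l:symmetric}
Condition \eqref{e:A} also holds in $G^*$.
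\end{lemma}

\begin{proof}
Let $H$ be a complement. As in Lemma~\ref{l:basic}(1), $P$ is generated by $H$-invariant subgroups $X$ such that $X/\Phi(X)$ is a simple $H$-module. For such an $X$, the group $H/C_H(X)$ is abelian and acts faithfully and irreducibly on $X/\Phi(X)$. So it is cyclic, say $H=C_H(X)\gen h$. By Proposition~\ref{p:invariant}, $X$ is $H$-invariant in $G^*$ too, with the same centralizer. Counting gives $H=C_H(X)*\gen h$. Hence the derived subgroup of $H$ in $G^*$ centralizes every such $X$.
\end{proof}

\begin{proposition}\label{p:P}
The subgroup $P$ is good for every $z$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{l:basic}(1) and~\ref{l:good}(1), it suffices to show that $z'\in P*\gen z$ whenever $z'=z^x$ is a test element for some $(z,X)$. Suppose that this fails.

Work first in $G^*$. Write $\gen{z,z'}^*=U*Y$, with $U\leq P$ and $z\in Y\leq H$ for a complement $H$. Then $Y\neq\gen z$. Being a quotient of $\gen{z,z'}^*$, the group $Y$ is generated by two elements of order $|z|$, a power of a prime $r$. It normalizes $X$, because $z$ and $z'$ do, and it is irreducible on $X/\Phi(X)$. By Lemma~\ref{l:symmetric}, the quotient of $Y$ by $Y_0=C_Y(X)$ is cyclic, hence an $r$-group. If $Y_0\leq\gen z$, then $Y$ is an $r$-group and $Y_0\leq\gen{z^r}\leq\Phi(Y)$. This makes $Y$ cyclic of order $|z|$, which is false. So there is $c\in Y_0\setminus\gen z$.

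Now work in $G$. Since $c$ centralizes $x$, we have $\gen{z,c}\leq H$ and $\gen{z',c}\leq H^x$. No complement contains both $z$ and $z'$, so $z'\notin\gen{z,c}$ and $z\notin\gen{z',c}$. Also $c\notin\gen{z,z'}$, because $X\gen z\cap H=\gen z$. So $\{z,z',c\}$ is independent, although $c\in\gen{z,z'}^*$. This is a contradiction.
\end{proof}

\noindent
Call $X\in\I_z$ \emph{loose} if it is local and has a twin $W>X$.

\begin{lemma}\label{l:twin}
If $z'$ is a test element for $(z,X)$, then $\gen{z,z'}^*=W*\gen z$ for a twin $W$ of $X$. Consequently, a local subgroup that is not loose is good.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:P}, $P*\gen z=P*\gen{z'}$. So $\gen{z,z'}^*=\gen{z,w}^*=W*\gen z$, where $w\in P$ and $W=\gen w_z$.

Let $v\in P$ and $B=\gen v_z$. We have $z'\in\gen{z,v}^*$ if and only if $W\leq B$. In that case $\gen z$ and $\gen{z'}$ induce the same group on $B/\Phi(B)$, so $\gen v_{z'}=B$ and $z\in\gen{z',v}^*$. By symmetry, $z\in\gen{z',v}^*$ implies $z'\in\gen{z,v}^*$. Therefore $\{z,z',v\}$ is dependent if and only if $B$ is comparable with $W$. The same computation in $G$ shows that this happens if and only if $B$ is comparable with $X$. So $W$ and $X$ are twins. If $X$ is not loose, then $W\leq X$ and $z'\in X*\gen z$.
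\end{proof}

\noindent
The next two lemmas show that loose subgroups are scarce. They concern only the action of $z$ on $P$ in $G$.

\begin{lemma}\label{l:covers}
Let $X$ be loose and suppose that $F=\Phi(X)$ has a cover other than $X$. Then there is $E\in\I_z$ containing $X$ such that $E/F\cong X/F\oplus X/F$ as modules, and no cover $X_1\neq X$ of $F$ inside $E$ is loose with $\Phi(X_1)=F$.
\end{lemma}

\begin{proof}
Let $W>X$ be a twin of $X$. By Lemma~\ref{l:basic}, $X$ and $F$ are characteristic in $W$, and $X$ is the only cover of $F$ inside $W$. Being simple, $X/F$ is central in $W/F$.

Every cover of $F$ normalizes $F$, and some cover is central in $N_P(F)/F$. So we can choose a cover $Z\neq X$ such that $X/F$ or $Z/F$ is central in $N_P(F)/F$. Put $E=XZ$, so that $E/F=X/F\oplus Z/F$ and $\Phi(E)=F$. If the two summands were not isomorphic, then $E$ would be monogenic, and hence comparable with $W$. But $Z\not\leq W$, and $W\leq E$ would give $X\leq\Phi(W)\leq\Phi(E)=F$. So the summands are isomorphic.

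Suppose that a cover $X_1\neq X$ inside $E$ has $\Phi(X_1)=F$ and has a twin $W_1>X_1$. If $Z/F$ is central in $N_P(F)/F$, then $W$ centralizes $E/F$. If $X/F$ is central, then $W_1$ centralizes $E/F$. Interchanging $X$ and $X_1$ if necessary, we may assume that $WX_1/F=W/F\times X_1/F$.

Write $W=\gen w_z$, take $x_1\in X_1\setminus F$, and put $B=\gen{wx_1}_z$. Then $BX_1=WX_1$. Since $X_1/F$ is central and elementary abelian, $\Phi(B)F=\Phi(W)$. So $X\leq BF$, and $X\leq B$ by Lemma~\ref{l:basic}(2). Hence $B$ is comparable with $W$. As $wx_1\notin W$, we get $B>W$ and $B=WX_1$. Now $B\geq X_1$, so $B$ is comparable with $W_1$. As $X\not\leq W_1$, we get $W_1\leq B$. But then $X_1\leq\Phi(W_1)\leq\Phi(B)\leq W$, a contradiction.
\end{proof}

\begin{lemma}\label{l:chain}
Let $B\in\I_z$ and assume that $X=\Phi(B)$ is local. Then the invariant subgroups of $X$ are the $\Phi^i(X)$, and taking $p$-th powers induces isomorphisms between the successive nontrivial factors $\Phi^i(X)/\Phi^{i+1}(X)$.
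\end{lemma}

\begin{proof}
For normal subgroups $A_1,A_2$ of a $p$-group we have
\[
[A_1,\Phi(A_2)]\leq[A_1,A_2,A_2]\,\Phi([A_1,A_2]).
\]
Indeed, modulo the right-hand side, each map $a_2\mapsto[a_1,a_2]$ is a homomorphism into an elementary abelian group.

Put $F=\Phi(X)$. Since $X/F$ is simple, $[X,B]\leq F$. Working modulo $\Phi(F)$ and applying the inclusion three times, we get
\[
[X,X]=[X,\Phi(B)]\leq[F,B]=[B,\Phi(X)]\leq[F,X]=[X,\Phi(X)]\leq[X,X,X].
\]
So $X/\Phi(F)$ is abelian, and taking $p$-th powers maps $X/F$ homomorphically onto $F/\Phi(F)$. Thus either $F=1$, or $F$ is local and this map is bijective. Apply induction to the pair $(X,F)$.
\end{proof}

\noindent
Let $W_z$ be the largest member of $\I_z$ all of whose invariant subgroups are waists of $P$. It exists because the waists form a chain. The members of $\I_z$ inside $W_z$ are terms of the Frattini series of $P$, and they are local if nontrivial.

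\begin{proposition}\label{p:waist}
Every member of $\I_z$ containing $W_z$ is good. If $C_P(z)\neq1$, then every member of $\I_z$ is good.
\end{proposition}

\begin{proof}
We first show that $W_z$ is good. By Proposition~\ref{p:P} we may assume that $W_z\neq P$. If $W_z$ had only one cover, this would be a waist, against the maximality of $W_z$. So $W_z$ has at least two covers. Since $W_z$ is a waist, each cover is local with Frattini subgroup $W_z$. A direct sum of two isomorphic simple modules has at least three simple submodules, so Lemma~\ref{l:covers} shows that at least two covers are not loose. They are good by Lemma~\ref{l:twin}, and so is their intersection $W_z$.

Suppose now that $X>W_z$ has least order among the members containing $W_z$ that are not good. By Lemmas~\ref{l:basic}(1), \ref{l:good}(3) and~\ref{l:twin}, $X$ is loose. Put $F=\Phi(X)\geq W_z$.

Assume that $F$ has a second cover, and take $E$ as in Lemma~\ref{l:covers}. Each cover $X_1\neq X$ of $F$ inside $E$ has order $|X|$. It is either local and not loose, or generated by smaller members containing $W_z$. So it is good, and hence $E$ is good. For a test element $z'$ for $(z,X)$, the twin $W$ in Lemma~\ref{l:twin} therefore lies in $E$. If $W>X$, then $X\leq\Phi(W)\leq\Phi(E)=F$, which is absurd. So $W\leq X$ for every test element, and $X$ is good, a contradiction.

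Thus $X$ is the only cover of $F$. For $b\in N_P(F)\setminus F$ we then have $X\leq\gen b_zF$, and so $X\leq\gen b_z$. Hence $F$ is a waist of $N_P(F)$ and is characteristic in it. This forces $N_P(F)=P$, and it follows that $X$ is a waist of $P$. Since $X$ is loose, $X\neq P$, so $X=\Phi^i(P)$ with $i\geq1$. By Lemma~\ref{l:chain} the invariant subgroups of $X$ form a chain, so they are all waists of $P$. This gives $X\leq W_z$, a contradiction.

Finally, let $U\in\I_z$ be not good. Then $U\leq\Phi(W_z)$, and $z$ does not centralize $U$. By Lemma~\ref{l:chain}, the Frattini factors of $\Phi(W_z)$ are isomorphic nontrivial simple modules. So $C_P(z)$ meets the nontrivial waist $\Phi(W_z)$ trivially, and hence $C_P(z)=1$.
\end{proof}

\subsection{Constructing the lattice isomorphism}
Subgroups below $W_z$ need not be good. We compensate for this by permuting the complements.

\begin{theorem}\label{t:lattice}
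Assume \eqref{e:A}, and assume that $G$ and $G^*$ have the same subgroups inside each complement. Then there is an index-preserving isomorphism $\mathcal L(G)\to\mathcal L(G^*)$.
\end{theorem}

\begin{proof}
If every member of every $\I_z$ is good, then $G$ and $G^*$ have the same subgroups, by Lemma~\ref{l:good}(4). Otherwise fix $z$ for which this fails. Then $C_P(z)=1$, so $P$ acts regularly on the set $\mathcal H$ of complements, in both structures. Write $P_i=\Phi^i(P)$. Call $P_i$ \emph{matched} if its orbits on $\mathcal H$ are the same in both structures.

Let $C_P(y)=1$. Each element of order $|y|$ in the common subgroup $P\gen y$ lies in a unique complement. It belongs to $P_i\gen y$ if and only if that complement is in the $P_i$-orbit of the complement containing $y$. The same holds in $G^*$. Hence $P_i$ is good for $y$ if and only if it is matched. In particular, some $P_i$ is not matched. Let $j\geq0$ be least such that $P_{j+1}$ is not matched, and put $W=P_j$.

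\smallskip\noindent
\emph{Claim. Every $y$ satisfies one of the following:}
\begin{enumerate}[label=$(\alph*)$]
\item \emph{$y$ centralizes $W$, and every member of $\I_y$ is good;}
\item \emph{$C_P(y)=1$, and every member of $\I_y$ either contains $W$ and is good, or equals $P_i$ for some $i>j$.}
\end{enumerate}

If $C_P(y)=1$, then $P_{j+1}$ is not good for $y$, so $W\leq W_y$ by Proposition~\ref{p:waist}. A member of $\I_y$ containing $W$ either contains $W_y$ or is some $P_i$ with $i\leq j$. This gives $(b)$.

Now let $C_P(y)\neq1$. By Proposition~\ref{p:waist}, we only need to show that $C_P(y)\geq W$. Replacing $z$ by a conjugate, we may assume that $y$ and $z$ lie in one complement. Then $C_P(y)\in\I_z$ by \eqref{e:A}. If $C_P(y)\not\geq W$, then $C_P(y)$ is a nontrivial $P_i$ with $i>j$. By Lemma~\ref{l:chain}, the nontrivial Frattini factors of $P_{j+1}$ are isomorphic as $\gen y$-modules, so $C_P(y)=P_{j+1}$. In either structure, the orbits of $P_{j+1}$ on $\mathcal H$ are then the sets $\{H\in\mathcal H:y^g\in H\}$ with $g\in P$. So $P_{j+1}$ is matched. This contradiction proves the claim.

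\smallskip
In each structure, the orbits of $P_j,P_{j+1},\dots$ form nested partitions of $\mathcal H$ with blocks of sizes $|P_j|,|P_{j+1}|,\dots$. So there is a permutation $\beta$ of $\mathcal H$ that stabilizes every $W$-orbit and, for all $i\geq j$, maps $P_i$-orbits in $G$ to $P_i$-orbits in $G^*$. For $Y\leq H\in\mathcal H$ put
\[
Y^\beta=PY\cap\beta(H).
\]
This is a conjugate of $Y$ by an element of $W$. Note that $PY=P*Y$, by Proposition~\ref{p:P} and Lemma~\ref{l:good}(4).

For $Z=\gen y$, the subgroup $Z^\beta$ does not depend on $H$: in case $(a)$ it equals $Z$, and in case $(b)$ only one complement contains $Z$. By the claim, $Z$ and $Z^\beta$ normalize the same subgroups of $P$. Setting $Z^\beta=Z$ for cyclic $Z\leq P$, we obtain a permutation of the set $\mathcal Z$ of cyclic subgroups of prime power order.

Let $K=UY\leq G$, with $U\leq P$ and $Y\leq H\in\mathcal H$. Then $Y^\beta$ normalizes $U$, so $K^\beta=U*Y^\beta$ is a subgroup of $G^*$ of order $|K|$. We show that $Z_1^\beta\leq K^\beta$ for all $Z_1\in\mathcal Z$ with $Z_1\leq K$. This is clear for $Z_1\leq U$. Otherwise $Z_1=Z^u$, with $u\in U$ and $Z=\gen y\leq Y$.
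\begin{itemize}
\item In case $(a)$, we have $Z_1^\beta=Z_1\leq UZ=U*Z^\beta$.
\item In case $(b)$ with $U\geq W$, we have $Z_1^\beta\leq UZ=UZ^\beta=U*Z^\beta$.
\item In case $(b)$ with $U=P_i$ and $i>j$, the complement $\beta(H^u)$ is conjugate to $\beta(H)$ under $U$ in $G^*$. Since $PZ$ is common, $Z_1^\beta=PZ\cap\beta(H^u)$ is conjugate to $Z^\beta$ under $U$ in $G^*$.
\end{itemize}
In all cases $Z_1^\beta\leq K^\beta$.

The properties just used are symmetric in $G$ and $G^*$. The same construction with $\beta^{-1}$ inverts the permutation of $\mathcal Z$ and takes $K^\beta$ back to $K$. So the members of $\mathcal Z$ inside $K^\beta$ are exactly the images of those inside $K$. Hence $K\mapsto K^\beta$ is a well-defined bijection $\mathcal L(G)\to\mathcal L(G^*)$ that preserves orders, and preserves inclusions in both directions.
\end{proof}

\section{The subgroups of a complement}\label{s:complement}

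\noindent
It remains to verify the second hypothesis of Theorem~\ref{t:lattice}. We keep the assumptions of Section~\ref{s:normal}, including \eqref{e:A}, and assume that $P\neq1$. Fix a complement $H$ and put $C=C_H(P)$. By Proposition~\ref{p:invariant} and Lemma~\ref{l:symmetric}, $C$ is common, and in both structures it is normal in $H$ with abelian quotient.

\begin{lemma}\label{l:pointed}
Let $a\in C$.
\begin{enumerate}
\item For $b,c\in H$, the subgroups $\gen{a,b}$ and $\gen{a,c}$ are comparable if and only if $\gen{a,b}^*$ and $\gen{a,c}^*$ are.
\item Let $K\leq H$ be as in Lemma~\ref{l:minimal}, and suppose that $a$ belongs to a generating pair of $K$. Then there is $b$ with $K=\gen{a,b}$ and $K\subsetneq\gen{a,b}^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $b\neq c$. Take $1\neq v\in P$. In both structures $av\notin H$, and $av$ generates $\gen a\times\gen v$. Hence $\gen{av,b}\cap H=\gen{a,b}$, and likewise for $c$ and in $G^*$. So each of the two conditions says that $\{av,b,c\}$ is dependent.

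(2) Choose $b$ with $K=\gen{a,b}$ and $\gen{a,b}^*$ maximal. Suppose that $c\in K$ lies outside $\gen{a,b}^*$. By (1), $\gen{a,c}^*>\gen{a,b}^*$. So $\gen{a,c}$ is proper in $K$. It is therefore common and contains $b$, a contradiction.
\end{proof}

\begin{proposition}\label{p:tower}
Let $J\leq H$ be a common subgroup that has a Sylow tower in $G$. Then $G$ and $G^*$ have the same subgroups inside $J$.
\end{proposition}

\begin{proof}
We use induction on $|J|$. Let $Q\neq1$ be a normal Sylow $q$-subgroup of $J$ such that $J/Q$ has a Sylow tower. By Corollary~\ref{c:align}, $Q$ is common, and the two structures on $Q$ have equally many subgroups of each order.

Suppose that they do not have the same subgroups, and consider the least order at which they differ. There is a subgroup $K$ of $G$ of that order inside $Q$ that is not common. Put $F=\Phi(K)$ and $L=\gen K^*$. The maximal subgroups of $K$ give $q+1$ subgroups of order $q$ that generate $L/F$. These are not the only subgroups of order $q$ in $L/F$. For otherwise a central one and any other one would generate a group of order $q^2$ containing them all, and $L$ would equal $K$. So $L$ contains a subgroup $M\not\subseteq K$ with $F<M$ and $|M:F|=q$. It is common, since $|M|<|K|$.

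Take $g\in M\setminus F$ and put $R=\gen{K,g}$. By Lemma~\ref{l:minimal}, some generating pair of $K$ generates $L$ in $G^*$. This pair is dependent together with $g$, so $\dG(R)=2$. We have $F\leq\Phi(R)$, and $R/F$ is generated by elements of order $q$, so $\Phi(R)=[R,R]F$. As $K<R$, the image of $K$ in $R/\Phi(R)$ has order at most $q$. Hence there is $a\in K\cap[R,R]$ outside $F$, and $a\in C$ by \eqref{e:A}.

Choose $b$ as in Lemma~\ref{l:pointed}(2). Then $g\in\gen{a,b}^*$, so $\gen{a,g}$ is comparable with $K$. Since $g\notin K$, this gives $\gen{a,g}=R$. But $a\in\Phi(R)$ and $R$ is not cyclic, a contradiction.

Thus the two structures agree inside $Q$. We may now apply Proposition~\ref{p:invariant} and Lemma~\ref{l:good}, which do not need \eqref{e:A}, to $J$ and $Q$. The complements to $Q$ in $J$ are common, and by induction the two structures agree inside them. It remains to show that every local $X\leq Q$ is good for $z\in J$. Let $z'$ be a test element for $(z,X)$. The commutator $a=z^{-1}z'$ lies in $C$, and $\gen a_z=\gen a_{z'}=X$ by \eqref{e:test}. Since $\gen{a,z}=\gen{a,z'}$, Lemma~\ref{l:pointed}(1) shows that $\gen{a,z}^*=X*\gen z$ and $\gen{a,z'}^*=X*\gen{z'}$ are comparable. They have the same order, so $z'\in X*\gen z$.
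\end{proof}

\begin{proposition}\label{p:noncyclic}
If $P$ is not cyclic, then $G$ and $G^*$ have the same subgroups inside $H$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{e:C}
\gen{a,b}\cap C=\gen{a,b}^*\cap C\quad\text{for all }a,b\in H.
\end{equation}
Up to interchanging $a$ and $b$, define $a_1$ and $b_1$ as follows.
\begin{itemize}
\item If $a,b\in C$, put $a_1=av$ and $b_1=bw$, where $\{v,w\}$ is an independent pair in $P$.
\item If $a\notin C$ and $b\in C$, put $a_1=a$ and $b_1=bw$, where $1\neq w\in P$.
\item If $a,b\notin C$, put $a_1=a^v$ and $b_1=b$, where $v\in P\setminus(C_P(a)\cup C_P(b))$.
\end{itemize}
Let $c\in C$. In both structures we have $a_1\notin\gen{b_1,c}$ and $b_1\notin\gen{a_1,c}$. In the first case this follows by taking $p$-parts in $C\times P$. In the second, $a_1\notin C\times P$ and $b_1\notin H$. In the third, $a_1\notin H$ and $b_1\notin H^v$. So, in either structure, $\{a_1,b_1,c\}$ is dependent if and only if $c\in\gen{a_1,b_1}$.

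Since $c$ is the $p'$-part of each element of $cP$, it lies in a subgroup $S$ if and only if it lies in $PS$. Moreover $P\gen{a_1,b_1}=P\gen{a,b}$ in both structures; in the third case we use that $P\gen a$ is common, by Proposition~\ref{p:P} and Lemma~\ref{l:good}(4). This proves \eqref{e:C}.

Suppose that $K\subseteq H$ is a subgroup of least order, in either structure, that is not common. By symmetry we may assume that $K\leq G$. Put $K_0=K\cap C$.

If $K/K_0$ is not cyclic, take $a,b$ as in Lemma~\ref{l:minimal}. The subgroups $A=K_0\gen a$ and $B=K_0\gen b$ are proper in $K$, hence common. Since $H/C$ is abelian in both structures, \eqref{e:C} gives $K=AB$ and $\gen{a,b}^*=A*B$. These sets have the same size, a contradiction.

If $K/K_0$ is cyclic, the Euclidean algorithm turns any generating pair of $K$ into one containing an element $a\in K_0$. Choose $b$ as in Lemma~\ref{l:pointed}(2). Then $K=K_0\gen b$ and $\gen{a,b}^*=K_0*\gen b$, by \eqref{e:C}. Again the sizes agree, a contradiction.
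\end{proof}

\noindent
We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{t:main}]
One implication is \cite[Prop.~2.23]{LS}. For the other, let $\Sigma(G_1)\cong\Sigma(G_2)$ and put $G=G_1$. By Proposition~\ref{p:compatible} and Corollary~\ref{c:align}, there is a structure $G^*\cong G_2$, compatible with $G$, that has the same subgroups inside $P$. For a complement $H$ we have $H/C_H(P)\cong G/PC_G(P)$, so \eqref{e:A} holds. By Proposition~\ref{p:tower} or Proposition~\ref{p:noncyclic}, the two structures have the same subgroups inside every complement. Apply Theorem~\ref{t:lattice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:super}]
We may assume that $G_1\neq1$. A supersolvable group has a Sylow tower, starting with the Sylow subgroup $P$ for the largest prime $p$, and its derived subgroup is nilpotent. For a complement $H$ we therefore have $[H,H]\leq O_{p'}(G_1)\leq C_{G_1}(P)$. So Theorem~\ref{t:main} applies.
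\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:strong}]
By \cite[Thm.~1.3]{LS}, either $G_1$ is nilpotent, or it has a normal Sylow subgroup with cyclic quotient. So Theorem~\ref{t:super} or Theorem~\ref{t:main} gives an index-preserving isomorphism $\mathcal L(G_1)\to\mathcal L(G_2)$. By \cite[Prop.~2.23]{LS}, it induces an isomorphism $\Sigma(G_1)\to\Sigma(G_2)$ carrying $\tilde\Sigma(G_1)$ onto $\tilde\Sigma(G_2)$.
\end{proof}

\noindent
Our arguments start from a normal Sylow subgroup, which the complex locates through element orders. They leave open the following two natural cases of Conjecture~\ref{conj}.

\begin{question}\label{q:open}
Does Conjecture~\ref{conj} hold when $G_1$ is solvable? Does it hold when $G_1=H\times C_p$, for an arbitrary finite group $H$ and a prime $p$ not dividing $|H|$?
\end{question}

\end{document}
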